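\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{cthm}{Theorem}
\renewcommand{\thecthm}{\Alph{cthm}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Dbf}{\mathsf{D}^{\mathrm{b}}_{\mathrm{f}}}
\newcommand{\Lo}{\otimes^{\mathrm{L}}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ass}{Ass}
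\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title{A homological characterization of sequence-regular DG-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A commutative noetherian local DG-ring $A$ with bounded cohomology is sequence-regular if the maximal ideal of $\HH^0(A)$ is generated by an $A$-regular sequence. Shaul proved that this happens exactly when $A$ is Cohen--Macaulay and $\HH^0(A)$ is regular. We strengthen both directions of his theorem, and obtain the homological characterization of Auslander, Buchsbaum and Serre in this setting. If $A$ is sequence-regular, then every non-zero finitely generated $\HH^0(A)$-module is the top cohomology of a compact DG-module with the same amplitude as $A$. Conversely, $A$ is sequence-regular as soon as the residue field is a direct summand of the top cohomology of one DG-module of finite flat dimension and of amplitude at most that of $A$. The amplitude bound is optimal. We deduce a descent theorem along maps of finite flat dimension, and we extend the Ferrand--Vasconcelos theorem to DG-rings.
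\end{abstract}

\setcounter{section}{-1}
\maketitle

\section{Introduction}

The purpose of this paper is to show that sequence-regularity of a commutative DG-ring is detected by homological dimensions, as regularity of a local ring is.

By the theorem of Auslander, Buchsbaum and Serre \cite{AB,Se}, a noetherian local ring is regular if and only if all of its finitely generated modules have finite projective dimension, and it is enough to test the residue field. The first of these conditions is what one uses when a ring is known to be regular. The second is what one checks in order to prove that it is.

Now let $(A,\m)$ be a commutative noetherian local DG-ring with bounded cohomology, and let $\kk=\HH^0(A)/\m$. Taken literally, these conditions give nothing new: $\kk$ has finite projective dimension over $A$ only if $A$ is quasi-isomorphic to a regular ring \cite{Jo,YeDual}. For this reason Shaul \cite{Sh} called $A$ \emph{sequence-regular} if $\m$ is generated by an $A$-regular sequence. Such DG-rings are plentiful. The main theorem of \cite{Sh} says that $A$ is sequence-regular if and only if $A$ is Cohen--Macaulay and $\HH^0(A)$ is regular, and it serves there as a substitute for the missing homological characterization.

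We show that a homological characterization does exist. One has to replace modules by DG-modules whose amplitude is that of $A$, and to ask which $\HH^0(A)$-modules occur as their top cohomology. In Theorem \ref{thm:main} we prove:

\begin{cthm}\label{A}
Let $(A,\m)$ be a commutative noetherian local DG-ring with bounded cohomology and residue field $\kk$. The following are equivalent:
\begin{enumerate}
\item $A$ is sequence-regular.
\item $A$ is Cohen--Macaulay and $\HH^0(A)$ is a regular local ring.
\item Every non-zero finitely generated $\HH^0(A)$-module is the top cohomology of a compact DG-module $M$ with $\amp(M)=\amp(A)$.
\item There is a DG-module $M$ of finite flat dimension with $\amp(M)\le\amp(A)$, such that $\kk$ is a direct summand of $\HH^{\sup(M)}(M)$.
\item There is a DG-module $M$ of finite injective dimension with $\amp(M)\le\amp(A)$, such that $\kk$ is a direct summand of $\HH^{\inf(M)}(M)$.
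\end{enumerate}
\end{cthm}

The equivalence of (1) and (2) is Shaul's theorem, and the other three conditions are the contribution of this paper. For a ring, (3) means finite global dimension, while (4) and (5) mean that $\kk$ has finite flat or injective dimension.

Condition (1) says that the Koszul complex on some generating sequence of $\m$ has the same amplitude as $A$. In (4) this Koszul complex is replaced by an arbitrary DG-module of finite flat dimension. Its cohomology need not be finitely generated or supported at $\m$. The bound on the amplitude cannot be relaxed, because \emph{every} $A$ has a compact DG-module with top cohomology $\kk$ and amplitude at most $\amp(A)+1$.

Condition (3) requires us to produce a DG-module from each module over $\HH^0(A)$, although no section of $A\to\HH^0(A)$ is available. This is done by the following lifting theorem, which combines Theorem \ref{thm:lift} and Corollary \ref{cor:amp}. It needs no completeness assumption and holds in every characteristic.

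\begin{cthm}\label{B}
Let $A$ be a commutative noetherian local DG-ring with bounded cohomology, such that $\HH^0(A)$ is regular. Then every $F\in\Dbf(\HH^0(A))$ is isomorphic to $\HH^0(A)\Lo_AM$ for a compact DG-module $M$. If $A$ is sequence-regular and $F\ne0$, then $\amp(M)=\amp(F)+\amp(A)$.
\end{cthm}

Our method also applies to ideals other than $\m$. Ferrand \cite{Fe} and Vasconcelos \cite{Va} proved that a proper ideal $I$ of a noetherian local ring is generated by a regular sequence if and only if it has finite projective dimension and $I/I^2$ is free. Theorem \ref{thm:FV} gives the following generalization.

\begin{cthm}\label{C}
Let $(A,\m)$ be a commutative noetherian local DG-ring with bounded cohomology, let $I\subseteq\m$ be an ideal, and let $S=\HH^0(A)/I$.
\begin{enumerate}
\item Suppose $I/I^2$ is free over $S$. Then $I$ is generated by an $A$-regular sequence if and only if there is a compact DG-module $M$ with $\sup(M)=0$, $\HH^0(M)\cong S$ and $\amp(M)=\amp(A)$.
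\item Suppose $A$ has constant amplitude. Then $I$ is generated by an $A$-regular sequence if and only if there is such an $M$ for which $\Tor^A_1(S,M)$ is free over $S$.
\end{enumerate}
\end{cthm}

The paper is arranged as follows. Section \ref{sec:prelim} fixes notation. In Section \ref{sec:thin} we show that a DG-module of finite flat dimension and amplitude at most $\amp(A)$ becomes an ordinary module after base change to a big Cohen--Macaulay algebra. This algebra has to be taken over a quotient of $\HH^0(A)$ determined by the bottom cohomology of $A$. Theorem \ref{B} is proved in Section \ref{sec:lift}, using a theorem of Popescu \cite{Po}. Section \ref{sec:ABS} contains the proof of Theorem \ref{A} and its application to descent, and Section \ref{sec:ideals} is devoted to Theorem \ref{C}.

We close the introduction with the work nearest to ours. In \cite[Theorem 5.8]{Sh} it is shown that $A$ is sequence-regular if it has a noetherian model and there is a noetherian commutative DG-\emph{algebra} $K$, compact over $A$, with $\amp(K)=\amp(A)$ and $\HH^0(A)\Lo_AK\cong\kk$. This is a special case of (4)$\Rightarrow$(1) above. DG-modules of finite homological dimension and amplitude $\amp(A)$ have been used to detect the local-Cohen--Macaulay property in \cite{ShCM,Ya,NY} and, without finite generation, by Ferraro and Nason \cite{FN}. Those criteria do not detect regularity of $\HH^0(A)$. Brown and Lyle \cite{BL} proved a different DG version of the Auslander--Buchsbaum--Serre theorem, which extends the results of \cite{Jo,YeDual} mentioned above to unbounded cohomology.

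Over rings, Bridgeland and Iyengar \cite{BI} showed that a local ring of dimension $d$ which has a big Cohen--Macaulay module is regular if it has a free complex of length $d$, with homology of finite length, whose zeroth homology has the residue field as a summand. We take from them the idea of tensoring with a big Cohen--Macaulay module and using the vanishing of $\Tor_1$. Their criterion is in turn a special case of Theorem \ref{A}; see Remark \ref{rem:BI}.

\section{Preliminaries}\label{sec:prelim}

Here we set up notation and recall the facts we rely on. General references are \cite{YeBook,YeDual}.

\subsection{DG-rings and DG-modules}
DG-rings are cohomologically graded, non-positive and commutative; commutativity includes $a^2=0$ for $a$ of odd degree. Throughout, $(A,\m)$ is a noetherian local DG-ring with bounded cohomology. This means that
\[
R:=\HH^0(A)
\]
is a noetherian local ring with maximal ideal $\m$, and that $\bigoplus_i\HH^i(A)$ is a finitely generated $R$-module. We put $\kk=R/\m$, and write $\kk(\p)$ for the residue field at $\p\in\Spec(R)$. Localization $X\mapsto X_\p$ is as in \cite[Section 4]{YeDual}; it commutes with cohomology and with derived tensor products.

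For $X\in\D(A)$, the numbers $\inf(X)$ and $\sup(X)$ are the extreme degrees in which $X$ has cohomology, with $\inf(0)=+\infty$, and $\amp(X)=\sup(X)-\inf(X)$. The modules $\HH^{\sup(X)}(X)$ and $\HH^{\inf(X)}(X)$ are the top and the bottom cohomology of $X$. Note that $\amp(A)=-\inf(A)$. One says that $A$ has constant amplitude if $\inf(A_\p)=\inf(A)$ for all $\p$. We view $R$-modules as DG-modules via $A\to R$. By truncation, any $X\in\Db(A)$ is a finite iterated extension of the objects $\HH^i(X)[-i]$. The subcategory $\Dbf(A)\subseteq\Db(A)$ consists of the objects with finitely generated cohomology.

A DG-module $M\in\Db(A)$ has finite flat dimension, respectively finite injective dimension, if there is an integer $c$ such that
\[
\inf(X\Lo_AM)\ge\inf(X)-c,\quad\text{respectively}\quad\sup\RHom_A(X,M)\le c-\inf(X),
\]
for all $X\in\Db(A)$. Compact DG-modules have finite flat dimension, and finite flat dimension is preserved by localization.

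For $0\ne M\in\Db(A)$, the complex $R\Lo_AM$ has the same supremum and the same top cohomology as $M$. When $\sup(M)=0$, it is therefore represented by a complex
\[
F=(\cdots\to F_2\xrightarrow{\partial_2}F_1\xrightarrow{\partial_1}F_0\to0)
\]
of free $R$-modules with $\HH_0(F)=\HH^0(M)$. Lower indices are homological, so $F_i=F^{-i}$. We call $F$ a \emph{free reduction} of $M$. For every $R$-module $N$ we have $N\Lo_AM\cong F\otimes_RN$. If $M$ is compact, $F$ may be chosen to be a minimal bounded complex of finite free modules.

\subsection{Regular sequences and depth}
For $\bx=x_1,\dots,x_n$ in $\m$, let $K(A;\bx)$ be the Koszul DG-ring of \cite{ShKos}, and let $K(X;\bx)=K(A;\bx)\Lo_AX$. Thus $K(X;x_1)$ is the cone of multiplication by $x_1$, and the cohomology of $K(X;\bx)$ is annihilated by $\bx$. For $0\ne X\in\Dbf(A)$, the sequence is $X$-regular if $x_1$ acts injectively on the bottom cohomology of $X$ and $x_2,\dots,x_n$ is $K(X;x_1)$-regular. By Nakayama's lemma $\inf K(A;\bx)\le\inf(A)$, and equality holds if and only if $\bx$ is $A$-regular \cite[Lemma 2.13]{Mi}.

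For $X\in\Db(A)$, set $\depth(X)=\inf\RHom_A(\kk,X)$. The depth of $X_\p$ is always taken over $A_\p$. In degree $\inf(X)$, the cohomology of $\RHom_A(\kk,X)$ is the socle of the bottom cohomology of $X$. Hence $\depth(X)\ge\inf(X)$, with equality for $X\neq0$ precisely when $\m$ is associated to the bottom cohomology. Localizing at an associated prime of the latter, we get
\begin{equation}\label{eq:inf}
\inf(X)=\inf_{\p\in\Spec(R)}\depth(X_\p).
\end{equation}
Since $\m$ annihilates the cohomology of $\RHom_A(\kk,X)$, we also have
\begin{equation}\label{eq:drop}
\depth K(X;x_1,\dots,x_n)=\depth(X)-n.
\end{equation}
If $\bx$ generates $\m$, the cohomology of $K(X;\bx)$ consists of $\kk$-vector spaces, so
\begin{equation}\label{eq:kos}
\depth(X)=\inf K(X;\bx)+n.
\end{equation}
In particular, an $R$-module has the same depth over $A$ and over $R$.

The maximal length of an $A$-regular sequence is $\depth(A)-\inf(A)$ \cite[Proposition 3.2]{ShKos}. So $A$ is Cohen--Macaulay in the sense of \cite{ShCM} if and only if $\depth(A_\p)-\inf(A_\p)=\hgt(\p)$ for all $\p$.

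\subsection{Big Cohen--Macaulay algebras}
A big Cohen--Macaulay algebra over a noetherian local ring $Q$ is, for us, a commutative $Q$-algebra $B$ on which every system of parameters of $Q$ is a regular sequence. This includes the requirement that the maximal ideal of $Q$ generates a proper ideal of $B$. Every noetherian local ring has such an algebra, by Hochster--Huneke \cite{HH} and Andr\'e \cite{An}. (To pass from one system of parameters to all of them, complete $B$ and use \cite[Corollary 8.5.3]{BH}.)

We will use twice the fact that a prime ideal of height $h$ in $Q$ contains $h$ elements which are part of a system of parameters. Indeed, it contains $h$ elements generating an ideal of height $h$, and the quotient by this ideal has dimension at most $\dim(Q)-h$.

\section{DG-modules of finite flat dimension and small amplitude}\label{sec:thin}

The goal of this section is Theorem \ref{thm:acyclic}, which turns the amplitude condition of Theorem \ref{A} into an exactness statement over a ring. For $M$ of finite flat dimension and $\p\in\Spec(R)$, put
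\[
t_\p(M)=-\inf(\kk(\p)\Lo_AM)\in\mathbb{Z}\cup\{-\infty\}.
\]
We begin with a form of the Auslander--Buchsbaum formula. Versions of it appear in \cite{Mi,Ya}. We give the proof, as we need it without any finite generation.

\begin{prop}\label{prop:AB}
Let $X,M\in\Db(A)$, with $M$ of finite flat dimension. Then
\[
\inf(X\Lo_AM)=\inf_{\p\in\Spec(R)}\bigl(\depth(X_\p)-t_\p(M)\bigr).
\]
In particular, $t_\p(M)\le\depth(A_\p)-\inf(M)$ for all $\p$.
\end{prop}
\begin{proof}
The DG-module $X\Lo_AM$ is bounded. By \eqref{eq:inf} and localization, it suffices to show that $\depth(X\Lo_AM)=\depth(X)-t$, where $t=t_\m(M)$. Let $Y=K(X;\bx)$, where $\bx$ generates $\m$. By \eqref{eq:kos}, we must show that
\[
\inf(Y\Lo_AM)=\inf(Y)-t.
\]
Each $\HH^i(Y)$ is a $\kk$-vector space, so $\HH^i(Y)\Lo_AM$ is a direct sum of copies of $\kk\Lo_AM$. If $Y=0$ or $t=-\infty$, both sides are $+\infty$. Otherwise let $i=\inf(Y)$, and consider the truncation triangle $\HH^i(Y)[-i]\to Y\to Y'$. After tensoring with $M$, the first term has infimum $i-t$. The third has infimum greater than $i-t$, being built from the $\HH^j(Y)[-j]\Lo_AM$ with $j>i$. So the middle term has infimum $i-t$. The last assertion is the case $X=A$.
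\end{proof}

\begin{cor}\label{cor:crit}
A sequence $\bx=x_1,\dots,x_n$ in $\m$ is $A$-regular if and only if $\depth(A_\p)\ge\inf(A)+n$ for every prime $\p$ containing $\bx$.
\end{cor}
\begin{proof}
For $M=K(A;\bx)$, we have $t_\p(M)=n$ if $\p$ contains $\bx$, and $t_\p(M)=-\infty$ otherwise. By Proposition \ref{prop:AB}, the stated condition means that $\inf(M)\ge\inf(A)$.
\end{proof}

Over a ring, depth is bounded by the dimension of any associated prime. The next lemma is the DG form of this fact; compare \cite[Theorem 3.8]{ShKos}.

\begin{lem}\label{lem:depth}
Let $\q\in\Ass\HH^{\inf(A)}(A)$, and let $\p\supseteq\q$ be a prime. Then $\inf(A_\p)=\inf(A)$, and $\depth(A_\p)-\inf(A)\le\hgt(\p/\q)$.
\end{lem}
\begin{proof}
The first claim is clear, so we may assume $\p=\m$. We show more generally, by induction on $\dim(R/\q)$, that if $X\in\Dbf(A)$, $i=\inf(X)$ and $\q$ is associated to $H=\HH^i(X)$, then $\depth(X)-i\le\dim(R/\q)$.

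If $\m\in\Ass H$, the left side is zero. Otherwise choose an $H$-regular element $a\in\m$, and let $Y=K(X;a)$. Then $\inf(Y)=i$ and $H/aH\subseteq\HH^i(Y)$. The non-zero module $W=(0:_H\q)$ satisfies $W\cap aH=aW$, so $0\ne W/aW\subseteq H/aH$. Hence $\HH^i(Y)$ has an associated prime $\q'$ which contains $\q$ and $a$. As $a\notin\q$, induction and \eqref{eq:drop} give
\[
\depth(X)-1-i=\depth(Y)-i\le\dim(R/\q')\le\dim(R/\q)-1.\qedhere
\]
\end{proof}

These facts give a short proof of Shaul's theorem \cite[Theorem 3.4]{Sh}, which we record in the form we shall use.

\begin{prop}[Shaul]\label{prop:shaul}
The DG-ring $A$ is sequence-regular if and only if $A$ is Cohen--Macaulay and $R$ is regular. In that case $\depth(A_\p)=\inf(A)+\hgt(\p)$ for all $\p$.
\end{prop}
\begin{proof}
Suppose $\m$ is generated by an $A$-regular sequence of length $n$, and let $\q\in\Ass\HH^{\inf(A)}(A)$. Corollary \ref{cor:crit}, Lemma \ref{lem:depth} and Krull's height theorem give
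\[
n\le\depth(A)-\inf(A)\le\dim(R/\q)\le\dim(R)\le n.
\]
So $R$ is regular of dimension $n$, and $\q=0$. By Corollary \ref{cor:crit}, every system of parameters of $R$ is $A$-regular, and hence so is each of its initial segments. A prime $\p$ contains such a segment of length $\hgt(\p)$, so $\depth(A_\p)\ge\inf(A)+\hgt(\p)$. Lemma \ref{lem:depth} gives the reverse inequality, and also $\inf(A_\p)=\inf(A)$. Thus $A$ is Cohen--Macaulay. For the converse, apply Corollary \ref{cor:crit} to a regular system of parameters of $R$.
\end{proof}

\begin{dfn}
A DG-module $M$ is \emph{thin} if it has finite flat dimension, $\sup(M)=0$, and $\inf(M)\ge\inf(A)$.
\end{dfn}

Up to shift, these are the non-zero DG-modules of finite flat dimension with $\amp(M)\le\amp(A)$. If $M$ is thin, $\HH^0(M)_\p\ne0$ and $\inf(A_\p)=\inf(A)$, then $M_\p$ is thin over $A_\p$.

\begin{thm}\label{thm:acyclic}
Let $M$ be a thin DG-module with free reduction $F$. Let $\q\in\Ass\HH^{\inf(A)}(A)$, and let $B$ be a big Cohen--Macaulay algebra over $R/\q$. Then $F\otimes_RB$ is a free resolution of the $B$-module $\HH^0(M)\otimes_RB$. Moreover, $\Tor_1^R(\HH^0(M),B)=0$.
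\end{thm}
\begin{proof}
We must show that $\inf(B\Lo_AM)\ge0$. By Proposition \ref{prop:AB}, it is enough to check that $\depth(B_\p)\ge t_\p(M)$ for all $\p$. If $\p\not\supseteq\q$, then $B_\p=0$ and there is nothing to prove.

Let $\p\supseteq\q$ and $h=\hgt(\p/\q)$. Choose $a_1,\dots,a_h\in\p$ which are part of a system of parameters of $R/\q$. They form a $B$-regular sequence, so $K(B_\p;a_1,\dots,a_h)$ has cohomology only in degree $0$. By \eqref{eq:drop}, $\depth(B_\p)\ge h$. On the other hand, Proposition \ref{prop:AB} and Lemma \ref{lem:depth} show that
\[
t_\p(M)\le\depth(A_\p)-\inf(M)\le\depth(A_\p)-\inf(A)\le h.
\]
This proves the first assertion.

For the second, add a free summand to $F_2$ so that $F_2\to F_1\to F_0$ becomes the beginning of a free resolution of $\HH_0(F)$. This exhibits $\Tor_1^R(\HH_0(F),B)$ as a quotient of $\HH_1(F\otimes_RB)=0$.
\end{proof}

\section{Lifting complexes to compact DG-modules}\label{sec:lift}

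In this section we prove Theorem \ref{B}. The property of lifting modules along $A\to\HH^0(A)$ was considered in \cite[Definition 2.1]{ShFin}, in connection with finitistic dimensions. Our argument rests on the following theorem of Popescu \cite[Theorem 3.8]{Po}: \emph{every regular local ring is a filtered colimit of regular local rings essentially of finite type over $\mathbb{Z}$.} We do not try to split $A\to R$. Instead, we lift only the finite stage of this colimit over which a given complex is defined.

\begin{thm}\label{thm:lift}
Suppose $R$ is regular. Then for every $F\in\Dbf(R)$ there is a compact $M\in\D(A)$ with $R\Lo_AM\cong F$.
\end{thm}
\begin{proof}
The map $A\to A_\m$ is a quasi-isomorphism. Replacing $A$ by $A_\m$, we may assume that an element of $A^0$ is invertible whenever its image in $R$ is.

As $R$ is regular, we may take $F$ to be a bounded complex of finite free modules. It is described by finitely many matrix entries, subject to finitely many equations. By Popescu's theorem, there are a regular local ring $Q$ essentially of finite type over $\mathbb{Z}$, a ring map $Q\to R$, and a bounded complex $G$ of finite free $Q$-modules with $R\otimes_QG\cong F$. Write $Q=P/J$, where $P$ is the localization of $\mathbb{Z}[T_1,\dots,T_s]$ at a prime $\mathfrak{P}$. Since $P$ and $Q$ are regular, $J$ is generated by a $P$-regular sequence $f_1,\dots,f_r$ \cite[Proposition 2.2.4]{BH}. So the Koszul DG-ring $L=K(P;f_1,\dots,f_r)$ maps quasi-isomorphically to $Q$.

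Lift the images of the $T_i$ from $R$ to $A^0$. Under the resulting map $\mathbb{Z}[T_1,\dots,T_s]\to A^0$, an element outside $\mathfrak{P}$ goes to an element that is invertible in $R$, and hence in $A^0$. We obtain a ring map $u:P\to A^0$ lifting $P\to R$. Each $f_j$ vanishes in $R$, so $u(f_j)=d(a_j)$ for some $a_j\in A^{-1}$. The $a_j$ anticommute and have square zero. Therefore $u$ extends to a map of DG-rings $L\to A$ which sends the $j$-th exterior generator to $a_j$. The two composites
\[
L\to A\to R\qquad\text{and}\qquad L\to Q\to R
\]
are equal, because they agree on $L^0=P$.

The functor $Q\Lo_L-:\D(L)\to\D(Q)$ is an equivalence, so $G\cong Q\Lo_LN$ for a compact $N\in\D(L)$. Then $M=A\Lo_LN$ is compact, and
\[
R\Lo_AM\cong R\Lo_LN\cong R\Lo_Q(Q\Lo_LN)\cong R\otimes_QG\cong F.\qedhere
\]
\end{proof}

Sequence-regularity is what controls the amplitude of the lift.

\begin{cor}\label{cor:amp}
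Suppose $A$ is sequence-regular. Then every $0\ne M\in\Db(A)$ of finite flat dimension satisfies
\[
\amp(M)=\amp(R\Lo_AM)+\amp(A).
\]
Consequently, every non-zero finitely generated $R$-module is the top cohomology of a compact DG-module of amplitude $\amp(A)$.
\end{cor}
\begin{proof}
By Proposition \ref{prop:shaul}, $R$ is regular and $\depth(A_\p)=\inf(A)+\depth(R_\p)$ for all $\p$. Applying Proposition \ref{prop:AB} with $X=A$ and with $X=R$ gives $\inf(M)=\inf(A)+\inf(R\Lo_AM)$. Since $M$ and $R\Lo_AM$ have the same supremum, the formula follows. For the last assertion, lift the module by Theorem \ref{thm:lift}.
\end{proof}

\section{The Auslander--Buchsbaum--Serre theorem}\label{sec:ABS}

We now turn to Theorem \ref{A}. Serre \cite{Se} proved that the Koszul complex on a minimal generating sequence of the maximal ideal splits off, degreewise, from the minimal resolution of the residue field. Related splittings for free summands of conormal modules are due to Iyengar \cite{Iy} and Martin \cite{Ma}. We need a version which holds over non-noetherian rings and is compatible with base change.

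\begin{lem}\label{lem:split}
Let $C$ be a commutative ring, and let $J=(x_1,\dots,x_n)$ be an ideal such that the $x_j$ form a basis of $J/J^2$ over $C/J$. Put $K=K(C;x_1,\dots,x_n)$. Let $F$ be a complex of free $C$-modules with $F_i=0$ for $i<0$, and let $\pi:\HH_0(F)\to C/J$ be a homomorphism. Then there is a map of complexes $\beta:F\to K/JK$ with the following property.

Suppose $B$ is a $C$-algebra with $\Tor_1^C(C/J,B)=0$, and $\varphi:K\otimes_CB\to F\otimes_CB$ is a $B$-linear map of complexes with $(\pi\otimes B)\circ\HH_0(\varphi)=\mathrm{id}_{B/JB}$. Then $(\beta\otimes B)\circ\varphi$ is the projection $K\otimes_CB\to(K/JK)\otimes_CB$.
\end{lem}
\begin{proof}
Let $E_j=C/(J^2+(x_l\mid l\ne j))$. The hypothesis on $J/J^2$ gives exact sequences
\[
0\to C/J\xrightarrow{x_j}E_j\to C/J\to0,
\]
and these stay exact after tensoring with $B$. Fix $\sigma=\{j_1<\dots<j_s\}\subseteq\{1,\dots,n\}$. Splicing the sequences, we obtain a resolution
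\[
T=\bigl(0\to C/J\xrightarrow{x_{j_s}}E_{j_s}\xrightarrow{x_{j_{s-1}}}\cdots\xrightarrow{x_{j_2}}E_{j_2}\xrightarrow{x_{j_1}}E_{j_1}\to0\bigr)
\]
of $C/J$, with $T_s=C/J$ and $T_{i-1}=E_{j_i}$ for $1\le i\le s$. (If $s=0$, then $T=C/J$.) Likewise, $T\otimes_CB$ is a resolution of $B/JB$.

Let $e_\tau$, for $\tau\subseteq\{1,\dots,n\}$, be the standard basis of $K$, and let $\epsilon_i=(-1)^{i(i-1)/2}$. Define $\lambda:K\to T$ by $\lambda(e_{\{j_1,\dots,j_i\}})=\epsilon_i\in T_i$ for $0\le i\le s$, and by $\lambda(e_\tau)=0$ for all other $\tau$. We check that $\lambda$ is a map of complexes. If $|\tau|=i$ with $1\le i\le s$, then $\lambda(\partial e_\tau)=0$ unless $\tau=\{j_1,\dots,j_{i-1},l\}$, in which case it is $\pm x_l\in E_{j_i}$. This vanishes for $l\ne j_i$, and for $l=j_i$ it equals $(-1)^{i-1}\epsilon_{i-1}x_{j_i}=\partial\lambda(e_\tau)$. If $|\tau|=s+1$, then $\lambda(\partial e_\tau)\in JT_s=0$.

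Lift $\pi$ to a map of complexes $\alpha^\sigma:F\to T$. Given $B$ and $\varphi$, the maps $(\alpha^\sigma\otimes B)\circ\varphi$ and $\lambda\otimes B$ go from a complex of free $B$-modules to a resolution, and agree on $\HH_0$. So they are homotopic. In degree $s$ they are equal, since $T_{s+1}=0$, $\partial K\subseteq JK$ and $JT_s=0$. Thus for $|\tau|=s$,
\[
\epsilon_s\,(\alpha^\sigma_s\otimes B)(\varphi(e_\tau))=\delta_{\sigma\tau}\quad\text{in }B/JB.
\]
Now let $\sigma$ vary, and set $\beta(f)=\epsilon_s\sum_{|\sigma|=s}\alpha^\sigma_s(f)e_\sigma$ for $f\in F_s$. We have $\alpha^\sigma_s\circ\partial=0$ because $T_{s+1}=0$, and $K/JK$ has zero differential. So $\beta$ is a map of complexes. It does not depend on $B$ or $\varphi$, and it has the required property.
\end{proof}

\begin{prop}\label{prop:bound}
Let $M$ and $B$ be as in Theorem \ref{thm:acyclic}. Let $I=(x_1,\dots,x_n)\subseteq\m$ be an ideal such that $R/I$ is a direct summand of $\HH^0(M)$. Assume one of the following:
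\begin{enumerate}
\item[(a)] the $x_j$ form a basis of $I/I^2$ over $R/I$;
\item[(b)] the $x_j$ form a basis of $IB/I^2B$ over $B/IB$.
\end{enumerate}
Then $t_\m(M)\ge n$.
\end{prop}
\begin{proof}
By Theorem \ref{thm:acyclic}, $\Tor_1^R(R/I,B)=0$. Hence $I\otimes_RB\cong IB$, and $(I/I^2)\otimes_RB\cong IB/I^2B$. So (a) implies (b), and we assume (b).

Let $F$ be a free reduction of $M$. Then $F\otimes_RB$ is a free resolution of a $B$-module which has $B/IB$ as a direct summand. Let $\pi$ be the projection to this summand, and lift its inclusion to a map $\varphi:K(B;\bx)\to F\otimes_RB$. Apply Lemma \ref{lem:split} with $C=B$, $J=IB$ and the complex $F\otimes_RB$. It shows that $K(B/IB;\bx)$ is a retract of $F\otimes_RB/IB$.

Reducing modulo $\m$, we see that $\HH_nK(B/\m B;\bx)=B/\m B\ne0$ is a direct summand of
\[
\HH_n(F\otimes_RB/\m B)\cong\HH_n(F\otimes_R\kk)\otimes_\kk B/\m B.
\]
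Therefore $\HH_n(F\otimes_R\kk)\ne0$, that is, $\HH^{-n}(\kk\Lo_AM)\ne0$.
\end{proof}

We can now prove the main result of the paper.

\begin{thm}\label{thm:main}
Conditions (1)--(5) of Theorem \ref{A} are equivalent. Moreover, any $M$ as in (4) or (5) satisfies $\amp(M)=\amp(A)$.
\end{thm}
\begin{proof}
The equivalence (1)$\Leftrightarrow$(2) is Proposition \ref{prop:shaul}, the implication (1)$\Rightarrow$(3) is Corollary \ref{cor:amp}, and (3)$\Rightarrow$(4) is clear.

(4)$\Rightarrow$(1). After a shift, $M$ is thin. Let $\bx=x_1,\dots,x_n$ be a minimal generating sequence of $\m$, so that it gives a basis of $\m/\m^2$. By Propositions \ref{prop:bound} and \ref{prop:AB},
\[
n\le t_\m(M)\le\depth(A)-\inf(M)\le\depth(A)-\inf(A).
\]
The only prime containing $\bx$ is $\m$, so $\bx$ is $A$-regular by Corollary \ref{cor:crit}. This proves (1). Proposition \ref{prop:shaul} now gives $\depth(A)-\inf(A)=n$. So all the inequalities above are equalities, and $\amp(M)=\amp(A)$.

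(4)$\Leftrightarrow$(5). Let $M^+=\Hom_{\mathbb{Z}}(M,\mathbb{Q}/\mathbb{Z})$, so that $\HH^i(M^+)\cong\HH^{-i}(M)^+$. This operation preserves amplitude and exchanges top and bottom cohomology. It also preserves the presence of $\kk$ as a summand, since $\kk^+$ is a non-zero $\kk$-vector space. It remains to see that it exchanges finite flat dimension and finite injective dimension.

If $M$ has finite flat dimension, the adjunction $\RHom_A(X,M^+)\cong(X\Lo_AM)^+$ shows that $M^+$ has finite injective dimension. Suppose instead that $M$ has finite injective dimension, with constant $c$. The evaluation map
\[
N\Lo_AM^+\to\RHom_A(N,M)^+
\]
is an isomorphism for compact $N$. Let $N$ be a finitely generated $R$-module. As $A$ is noetherian, $N$ has a semi-free resolution with finitely many generators in each degree. So for every $j$ there is a triangle $P\to N\to N'$ with $P$ compact and $\sup(N')\le-j$. Both sides of the evaluation map for $N'$ have supremum at most $-j-\inf(M)$. Letting $j$ grow, we see that the evaluation map for $N$ is an isomorphism. Hence $\inf(N\Lo_AM^+)\ge-c$. This bound extends to all $R$-modules by filtered colimits. By truncation, $\inf(X\Lo_AM^+)\ge\inf(X)-c$ for all $X\in\Db(A)$, so $M^+$ has finite flat dimension.
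\end{proof}

The theorem is sharp for every DG-ring.

\begin{cor}
The least amplitude of a compact DG-module with top cohomology $\kk$ is $\amp(A)$ if $A$ is sequence-regular, and $\amp(A)+1$ if it is not.
\end{cor}
\begin{proof}
If $x_1,\dots,x_n$ generate $\m$, the cone of $(x_1,\dots,x_n):A^{\oplus n}\to A$ is compact, has top cohomology $\kk$, and has amplitude at most $\amp(A)+1$. Now apply Theorem \ref{thm:main}.
\end{proof}

Regularity of local rings descends along local maps of finite flat dimension \cite{Ap}. For sequence-regularity, descent is proved in \cite[Theorem 4.12(1)]{Sh} for local maps of flat dimension $0$ between DG-rings with dualizing DG-modules; transfer of sequence-regularity is also studied in \cite{NY}. Local maps of flat dimension $0$ preserve amplitude, so the following contains Shaul's result.

\begin{cor}\label{cor:descent}
Let $A\to A'$ be a map of noetherian local DG-rings with bounded cohomology which is local on $\HH^0$. Suppose that $A'$ has finite flat dimension over $A$, and that $\amp(A')\le\amp(A)$. If $A'$ is sequence-regular, then so is $A$, and $\amp(A')=\amp(A)$.
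\end{cor}
\begin{proof}
Let $\mathbf{y}$ be an $A'$-regular sequence generating the maximal ideal of $\HH^0(A')$, and let $M=K(A';\mathbf{y})$. This DG-module is built from $A'$ by finitely many cones, so it has finite flat dimension over $A$. It has amplitude $\amp(A')$, and its top cohomology is a field extension of $\kk$. Theorem \ref{thm:main} applies.
\end{proof}

\begin{exa}\label{exa:node}
The amplitude hypothesis is needed. If $A$ is any singular local ring, the Koszul complex on generators of $\m$ is sequence-regular and has finite flat dimension over $A$.

Nor can Corollary \ref{cor:descent} be obtained by first descending regularity on $\HH^0$. Let $R=\kk[[x,y]]/(xy)$, and let $A$ be the trivial extension $R\ltimes(R/(y))[1]$. Then $x$ is $A$-regular, so $A'=K(A;x)$ is compact over $A$ and has the same amplitude as $A$. The ring $\HH^0(A')=\kk[[y]]$ is regular, but $\HH^0(A)$ is not.
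\end{exa}

\begin{rem}\label{rem:BI}
Let $R$ be a local ring of dimension $d$. Let $F$ be a complex of finite free modules in homological degrees $0,\dots,d$, with homology of finite length, such that $\kk$ is a summand of $\HH_0(F)$. We recover the conclusion of \cite{BI} that $R$ is regular.

We may assume $R$ is complete. Choose a dualizing complex $D$, concentrated in negative degrees, with $\inf(D)=-d-1$. Then $\depth(D)=-1$, and Proposition \ref{prop:AB}, applied to the ring $R$, gives $\inf(F\otimes_RD)\ge-d-1$. So over $A=R\ltimes D$, the DG-module $F\otimes_RA\cong F\oplus(F\otimes_RD)$ is thin, with top cohomology $\HH_0(F)$. By Theorem \ref{thm:main}, the ring $R=\HH^0(A)$ is regular.
\end{rem}

\section{Ideals generated by regular sequences}\label{sec:ideals}

In this last section we prove Theorem \ref{C}. An ideal $I$ generated by an $A$-regular sequence need not have a free conormal module. For instance, the ideal $I=(x)$ of Example \ref{exa:node} has $I/I^2\cong\kk$ and $R/I=\kk[[y]]$. This is why a Tor module over $A$ appears below. When $A$ is a ring, we have $M\cong R/I$ and this Tor module is $I/I^2$, so we recover the theorem of Ferrand and Vasconcelos.

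\begin{thm}\label{thm:FV}
Let $I\subseteq\m$ be an ideal, and let $S=R/I$.
\begin{enumerate}
\item If $I$ is generated by an $A$-regular sequence, then there is a compact thin DG-module $M$ with $\amp(M)=\amp(A)$ and $\HH^0(M)\cong S$, such that $\Tor_1^A(S,M)=\HH^{-1}(S\Lo_AM)$ is free over $S$.
\item Conversely, let $M$ be a compact thin DG-module with $\HH^0(M)\cong S$. Then $I$ is generated by an $A$-regular sequence in each of the following cases:
\begin{enumerate}
\item $I/I^2$ is free over $S$.
\item $A$ has constant amplitude and $\Tor_1^A(S,M)$ is free over $S$.
\end{enumerate}
\end{enumerate}
\end{thm}
\begin{proof}
For (1), take $M=K(A;\bx)$, where $\bx$ is an $A$-regular sequence generating $I$. The complex $S\Lo_AM\cong K(S;\bx)$ has zero differential.

For (2), let $F$ be a minimal free reduction of $M$. Then $F_0=R$ and $\partial_1(F_1)=I$. In each case we will find generators $\bx=x_1,\dots,x_n$ of $I$ such that
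\begin{equation}\label{eq:goal}
t_\p(M)\ge n\quad\text{for all primes }\p\supseteq I.
\end{equation}
This suffices: Proposition \ref{prop:AB} then gives $\depth(A_\p)\ge\inf(M)+n\ge\inf(A)+n$ for these primes, and $\bx$ is $A$-regular by Corollary \ref{cor:crit}.

\emph{Case} (a). Choose $\bx$ in $I$ giving a basis of $I/I^2$, and choose $\q$ and $B$ as in Theorem \ref{thm:acyclic}. Let $\p$ be a minimal prime over $I+\q$. Then $M_\p$ is thin over $A_\p$. Applying Proposition \ref{prop:bound} over $A_\p$, followed by Proposition \ref{prop:AB} and Lemma \ref{lem:depth}, we obtain
\[
n\le t_\p(M)\le\depth(A_\p)-\inf(A)\le\hgt(\p/\q).
\]
Hence $\dim R/(I+\q)\le\dim(R/\q)-n$. So $\bx$ is part of a system of parameters of $R/\q$, and is therefore $B$-regular.

It remains to treat the primes containing $I$, including those where the bottom cohomology of $A$ vanishes. Put $K=K(R;\bx)$. Both $K\otimes_RB$ and $F\otimes_RB$ are free resolutions of $B/IB$, so the identity of $B/IB$ lifts to a homotopy equivalence $\varphi:K\otimes_RB\to F\otimes_RB$. By Theorem \ref{thm:acyclic}, $\Tor_1^R(S,B)=0$. We may thus apply Lemma \ref{lem:split} with $C=R$ and $\pi=\mathrm{id}_S$. It provides a map
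\[
\bar\beta:F\otimes_RS\to K\otimes_RS
\]
such that $\bar\beta\otimes_RB$ is a left inverse of $\varphi\otimes_RS$. So $\bar\beta\otimes_RB$ is a homotopy equivalence, and so is $\bar\beta\otimes_RB/\m B$.

Since $B/\m B$ is a non-zero $\kk$-vector space, $\bar\beta\otimes_R\kk$ is a quasi-isomorphism. Its source and target have zero differential, so it is an isomorphism. By Nakayama's lemma, $\bar\beta$ is an isomorphism of complexes of finite free $S$-modules. Consequently $F\otimes_R\kk(\p)\cong K\otimes_R\kk(\p)$ for every prime $\p\supseteq I$, which proves \eqref{eq:goal}.

\emph{Case} (b). As $\partial_1\otimes_RS=0$, we have
\[
W:=\Tor_1^A(S,M)=\Coker(\partial_2)\otimes_RS,
\]
and $\partial_1$ induces a surjection $W\to I/I^2$. Choose $\bx$ in $I$ representing the image of a basis of $W$. By Nakayama's lemma, $\bx$ generates $I$.

Let $\p\supseteq I$. Since $A$ has constant amplitude, $M_\p$ is thin over $A_\p$. The description of $W$ and $\bx$ just given is preserved by localization, so we may assume $\p=\m$. Let $B$ be as in Theorem \ref{thm:acyclic}. Exactness of $F\otimes_RB$ in degree $1$ means that $\partial_1$ induces an isomorphism $\Coker(\partial_2)\otimes_RB\cong IB$. Hence $W\otimes_RB\cong IB/I^2B$, and $\bx$ is a basis of $IB/I^2B$ over $B/IB$. Proposition \ref{prop:bound} now gives \eqref{eq:goal}.
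\end{proof}

Constant amplitude cannot be omitted from case (b).

\begin{exa}
Let $R=\kk[[x_1,x_2,x_3,z]]/(zx_1,zx_2,zx_3)$ and $I=(x_1,x_2,x_3)$, so that $S=\kk[[z]]$. Let $F$ be obtained from $K(R;x_1,x_2,x_3)$ by adding $z\,e_1\wedge e_2$ to the differential of $e_1\wedge e_2\wedge e_3$. This is a complex, since $zI=0$. Put
\[
A=R\ltimes\bigl((R/(z))[3]\oplus S[1]\bigr),\qquad M=F\otimes_RA.
\]
The complex $F\otimes_RR/(z)$ is a resolution of $\kk$. In $F\otimes_RS$, the differential $\partial_3$ is injective and the other differentials vanish. It follows that $\amp(M)=3=\amp(A)$, that $\HH^0(M)=S$, and that $\Tor_1^A(S,M)\cong S^3$.

However, any generating sequence $\mathbf{y}$ of $I$ has length at least $3$, and $K(S;\mathbf{y})[1]$ is a direct summand of the complex $K(A;\mathbf{y})$. So $\inf K(A;\mathbf{y})\le-4<\inf(A)$, and $\mathbf{y}$ is not $A$-regular.
\end{exa}

\begin{rem}
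For rings, Briggs \cite{Br} showed that freeness of $I/I^2$ in the Ferrand--Vasconcelos theorem may be weakened to finite projective dimension. We do not know whether the same is true in Theorem \ref{thm:FV}.
\end{rem}

\end{document}
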